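\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
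\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Noether's problem for $E_8$ at the odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine a $\theta$-group of order three with the geometry of Albert
algebras to show that the field of invariants of a generically free
representation of the complex simple group of type $E_8$ is $p$-retract
rational for every odd prime $p$. In particular this field has no unramified
cohomology of odd order in positive degree.
\end{abstract}

\maketitle

\section{Introduction}

Noether's problem asks how close to rational the field $\C(W)^G$ is, where $W$
is a generically free module of a linear algebraic group $G$. Up to adjoining
indeterminates this field depends only on $G$, and it is thought of as the
function field of the classifying space $BG$. Saltman showed that for finite
groups it need not even be retract rational (\cite{saltman}). For connected
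groups positive answers have been found one family at a time (cf.\
\cite{bogomolov}, \cite{blb}, \cite{rs}, and the surveys \cite{cts},
\cite{merk17}). The usual method is to pass to the stabilizer of a general
vector in a small module. The smallest nontrivial module of $E_8$ is the adjoint
one, and $E_8$ is the simply connected group that is left out in
\cite{bogomolov}. The unramified cohomology of $BE_8$ is known to vanish in
degree 2 (see \cite{cts}) and in degree 3 (\cite{gar06}). In \cite{merk20}
Merkurjev introduced $p$-retract rationality, which leads to one version of
Noether's problem for each prime $p$ (see also \cite{scavia}).

Here we solve this version for $E_8$ at all primes but one.

\begin{theorem}\label{thm:main}
Let $G$ be the complex simple group of type $E_8$ and let $W$ be a generically
free $G$-module. Then $\C(W)^G$ is $p$-retract rational for every odd prime $p$.
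\end{theorem}

For $p\geq 5$ this is a short consequence of known results. The substance of the
theorem is the case $p=3$, which as far as we know was open. We do not settle the
case $p=2$, nor the retract or stable rationality of $BE_8$. As an application we
obtain the odd part of the unramified cohomology in all degrees.

\begin{corollary}\label{cor:nr}
We have $H^i_{\mathrm{nr}}(\C(W)^G/\C,\Z/n\Z)=0$ for all $i\geq 1$ and all odd $n$.
\end{corollary}

Section \ref{sec:prelim} collects what we need on torsors and $p$-retract
rationality, and disposes of the primes $p\geq 5$. In Section \ref{sec:group} we
use a Cartan subspace of one of Vinberg's $\theta$-groups to replace $E_8$, at the
prime 3, by a subgroup $\Gamma$ whose identity component is $\SL_3$. Section
\ref{sec:field} describes the function field of $B\Gamma$: it is obtained by
forcing a product of two cyclic algebras of degree 3 to have index at most 3. In
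Section \ref{sec:albert} this condition is exchanged, by means of the rank one
elements of an Albert algebra, for the vanishing of a cohomology class of degree
3. In the last section we write that class as a symbol and solve the resulting
norm equation.

\section{Preliminaries on torsors and $p$-retract rationality}\label{sec:prelim}

All fields contain $\C$. An extension is {\em rational} if it is finitely
generated and purely transcendental. Two fields are {\em stably equivalent} if
they have rational extensions that are isomorphic over $\C$. We say that a
finitely generated extension $K_1/K$ is {\em $p$-split} if on a $K$-variety with
function field $K_1$ the closed points of degree prime to $p$ are dense. Following
\cite{merk20}, a field is {\em $p$-retract rational} if it has a $p$-split
extension that is rational over $\C$.

Rational extensions are $p$-split, and so is $K(X)/K$ if $X$ is geometrically
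integral and becomes unirational over an extension of degree prime to $p$. A tower
of two $p$-split extensions is $p$-split. Indeed, let $X\to Y$ be a dominant
morphism of models, where $X$ may be shrunk at will. A closed point of degree prime
to $p$ of the generic fibre spreads out to a finite flat cover of an open set of
$Y$, and over a closed point of degree prime to $p$ this cover has a point of
degree prime to $p$. So if $K_1/K$ is $p$-split and $K_1$ is $p$-retract rational,
then so is $K$. It also follows that $p$-retract rationality is preserved by stable
equivalence.

Let $\Gamma$ be a linear algebraic group, $P$ a $\Gamma$-torsor over a field and
$X$ a quasi-projective $\Gamma$-variety. We write $X^P=(P\times X)/\Gamma$ for the
twist of $X$. If $W$ is a generically free module and $P$ is the generic torsor,
over $K=\C(W)^\Gamma$, then $\C(W\times X)^\Gamma=K(X^P)$. Twists of modules are
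vector spaces and twists of equivariant vector bundles are vector bundles. This
gives the no-name lemma: the stable equivalence class of $\C(W)^\Gamma$ does not
depend on $W$. We denote this class by $B\Gamma$.

We say that a group $G$ {\em reduces at $p$} to a subgroup $\Gamma$ if every
$G$-torsor over a field is induced from a $\Gamma$-torsor after an extension of
degree prime to $p$. This relation is transitive. The next lemma is standard (cf.\
\cite{merk20}, \cite{gar09}).

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item A group reduces at $p$ to any subgroup of finite index prime to $p$.
\item A connected reductive group reduces at $p$ to any connected reductive
subgroup of the same rank whose Weyl group has index prime to $p$.
\item If a connected group $G$ reduces at $p$ to $\Gamma$ and $B\Gamma$ is
$p$-retract rational, then so is $BG$.
\end{enumerate}
\end{lemma}

\begin{proof}
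A reduction of $P$ to $\Gamma$ is a rational point of $P/\Gamma$. In (1) this is an
\'etale scheme of degree prime to $p$. Part (2) follows from (1), because every
torsor reduces to the normalizer of a maximal torus. In (3) let $P$ be the generic
torsor over $\C(W)^G$. Then $\C(W)^\Gamma$ is the function field of $P/\Gamma$. This
variety is homogeneous under a twisted form of $G$, which is unirational
(\cite[18.2]{borel}), and it has a point over an extension of degree prime to $p$.
So $\C(W)^\Gamma/\C(W)^G$ is $p$-split.
\end{proof}

We fix a primitive cube root of unity $\omega$, identify $\mu_3$ with $\Z/3\Z$ and
write $H^n(K)=H^n(K,\Z/3\Z)$. Thus $H^2(K)$ is the 3-torsion of the Brauer group.
The Kummer class of $a\in K^\times$ is $(a)$, and $(a,c)=(a)\cup(c)$ is the class of
a symbol algebra of degree 3. The following facts will be used repeatedly.

\begin{enumerate}
\item[(F1)] A projective homogeneous variety of a connected reductive group is
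rational as soon as it has a rational point (\cite[21.20]{borel}).
\item[(F2)] Tori of dimension 2 are rational, and hence so are connected reductive
groups of rank 2 (\cite[\S 4]{vosk}).
\item[(F3)] Let $X,Y$ be geometrically integral $K$-varieties. If $X$ is rational
over $K(Y)$ and $Y$ is rational over $K(X)$, then $K(X)$ and $K(Y)$ are stably
equivalent (consider $X\times Y$).
\item[(F4)] We have $(a,c)=0$ if and only if $a$ is a norm from $K(c^{1/3})$. The
classes in $H^2(K)$ split by the cyclic extension with character $b\in H^1(K)$ are
the classes $(t)\cup b$, $t\in K^\times$ (\cite[\S 4.7]{gs}).
\item[(F5)] Let $B$ be a central simple algebra of degree 3. Then
$\lambda\in K^\times$ is a reduced norm from $B$ if and only if
$(\lambda)\cup[B]=0$ in $H^3(K)$ (Merkurjev--Suslin, \cite[Theorem 12.2]{ms}).
\end{enumerate}

\subsection{The primes larger than three}\label{sec:large}

From now on $G$ is the group of type $E_8$ and $\g$ is its Lie algebra. The Weyl
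group has order $2^{14}\cdot 3^5\cdot 5^2\cdot 7$.

{\bf Let $p\geq 7$.} Then $G$ reduces at $p$ to a Levi subgroup of type $A_6$. This
is an extension of a split torus by $\SL_7$, so all of its torsors over fields are
trivial. Hence $G$ reduces at $p$ to the trivial group and Lemma \ref{lem:red}(3)
applies.

{\bf Let $p=5$.} Then $G$ reduces at $p$ to its subgroup
$\Gamma=(\SL(U_1)\times \SL(U_2))/\mu_5$ of type $2A_4$, where $\dim U_i=5$. One of
the $\Gamma$-submodules of $\g$ is $U_1\otimes \bigwedge^2U_2$. Let $W$ be a
generically free module of $\Gamma/\SL(U_1)=\PGL(U_2)$ and set
$K=\C(W)^{\PGL(U_2)}$. The group $\SL(U_1)$ acts generically freely on
$U_1\otimes\bigwedge^2U_2$, and the quotient is the cone over
$\Gr(5,\bigwedge^2U_2)$. So $B\Gamma$ is the class of $K(X)$, where $X$ is the twist
of this Grassmannian. It is the variety of right ideals of reduced dimension 5 of an
algebra of degree 10 whose index divides 5. Hence $X$ is rational by (F1). Finally,
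$K$ is stably rational by \cite{blb}.

\section{The structure group at the prime three}\label{sec:group}

An automorphism $\theta$ of order 3 of a semisimple Lie algebra gives a grading
$\g_0\oplus\g_1\oplus\g_2$ by its eigenspaces, and the connected group $G_0$ with Lie
algebra $\g_0$ acts on $\g_1$. This is a $\theta$-group in the sense of Vinberg
(\cite{vinberg}). A maximal abelian subspace of $\g_1$ made of semisimple elements is
called a Cartan subspace. The finite group induced on it by its normalizer in $G_0$
is the little Weyl group. We first define a subgroup $\Gamma$ of $G$, and then
compare it with the normalizer of a Cartan subspace.

\subsection{The subgroup $\Gamma$}

Let $H\subset G$ be the subgroup of type $4A_2$. It is a quotient of
$\SL(V_0)\times\cdots\times \SL(V_3)$, where each $V_i$ is a copy of $\C^3$. For
$n\in\{0,1,-1\}^4$ let $V^n=\bigotimes_i V_i^{n_i}$, where $V_i^1=V_i$, $V_i^{-1}=V_i^*$
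and $V_i^0=\C$. Then
$$\g=\bigoplus_{i=0}^3\ssl(V_i)\oplus\bigoplus_n V^n,$$
where $n$ runs over the nonzero words of the tetracode,
$$\pm(0,1,1,1),\quad \pm(1,0,1,-1),\quad \pm(1,-1,0,1),\quad \pm(1,1,-1,0).$$
This code is self-dual, so the kernel of the map onto $H$ consists of the identity
and the elements $(\omega^{n_0},\ldots,\omega^{n_3})$. The centre of $H$ is
$\mu_3^2$.

The code is preserved by $n\mapsto(-n_0,n_1,n_3,n_2)$. Hence
\begin{equation}\label{eq:tau}
(g_0,g_1,g_2,g_3)\mapsto ((g_0^T)^{-1},g_1,g_3,g_2)
\end{equation}
is an automorphism of $H$. On the diagonal torus it induces an isometry of the $E_8$
lattice, that is, an element of the Weyl group of $G$. An automorphism of $H$ that is
trivial on a maximal torus is inner. So \eqref{eq:tau} is the conjugation by an
element of $G$, whose square lies in the centre of $H$. Taking its cube we obtain
$\tau\in G$ of order 2 inducing \eqref{eq:tau}.

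Let $e_j$, $j\in\Z/3\Z$, be the standard basis of $\C^3$ and set
$$De_j=\omega^je_j,\qquad Se_j=e_{j+1},\qquad Re_j=\omega^{j^2}e_j.$$
Let $A\cong(\Z/3\Z)^2$ be the subgroup of $\PGL_3$ generated by $D$ and $S$, written
additively. The image $u$ of $R$ normalizes $A$, with $u(D)=D$ and $u(S)=S-D$. Define
$$\Delta=\{(\xi u^k,\,(\xi+\eta)u^k,\,(\xi-\eta)u^k)\mid \xi,\eta\in A,\ k\in\Z/3\Z\}.$$
This is a subgroup of $\PGL(V_1)\times\PGL(V_2)\times\PGL(V_3)$ of order $3^5$,
isomorphic to $(A\times A)\rtimes\langle u\rangle$, on which $\tau$ acts by
$\eta\mapsto-\eta$. We let $\Gamma'$ be the preimage of $\Delta$ in $H$ and set
$\Gamma=\Gamma'\rtimes\langle\tau\rangle$. The identity component of $\Gamma$ is
$\SL(V_0)$.

Let $\cc\subset V_1\otimes V_2\otimes V_3$ be the span of the three tensors
$$p_k=\sum_j e_j\otimes e_{j+k}\otimes e_{j-k},\qquad k\in\Z/3\Z.$$
They are fixed by $D\otimes D\otimes D$ and $S\otimes S\otimes S$, and
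\begin{equation}\label{eq:action}
\begin{aligned}
(1\otimes D\otimes D^{-1})\,p_k&=\omega^{-k}p_k,\\
(1\otimes S\otimes S^{-1})\,p_k&=p_{k+1},\\
(R\otimes R\otimes R)\,p_k&=\omega^{-k^2}p_k.
\end{aligned}
\end{equation}
In particular $\Gamma'$ stabilizes $\cc$.

\subsection{The reduction}

\begin{proposition}\label{prop:red}
The group $G$ reduces at $3$ to $\Gamma'$, and therefore to $\Gamma$.
\end{proposition}

\begin{proof}
We grade $\g$ by the element $\theta=(1,\omega,1,1)$ of $H$. Its centralizer $G_0$ is
connected (\cite[Theorem 8.1]{st68}) of type $A_2+E_6$, and its Weyl group has index
2240. So $G$ reduces at 3 to $G_0$.

Let $G'$ be the simply connected subgroup of type $E_6$ with Lie algebra
$$\g'=\ssl(V_1)\oplus\ssl(V_2)\oplus\ssl(V_3)\oplus V^{(0,1,1,1)}\oplus V^{(0,-1,-1,-1)}.$$
It contains $\theta$. The centralizer $G_0'$ of $\theta$ in $G'$ is
$(\SL(V_1)\times\SL(V_2)\times\SL(V_3))/\mu_3$, and $\g_1'=V_1\otimes V_2\otimes V_3$.
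It is known that $\cc$ is a Cartan subspace of $\g_1'$ and that the little Weyl group
has order 648 (\cite[\S 9]{vinberg}, \cite{nurmiev}).

First we determine the centralizer of $\cc$. The group $A\times A\subset\Delta$ acts
on $\g'_0$ with 24 distinct characters, and it stabilizes $\z_{\g_0'}(\cc)$. So this
subalgebra is spanned by elements lying in a single $\ssl(V_i)$. No such nonzero
element kills $p_0$. Hence $\theta$ has no nonzero fixed vector in the reductive
algebra $\h'=\z_{\g'}(\cc)$. It follows that $\h'$ is abelian, so it is a Cartan
subalgebra of $\g'$. The eigenspaces of $\theta$ in $\h'$ are $\cc$ and its complex
conjugate with respect to the real span of the coroots. So a weight of $\h'$ that
vanishes on $\cc$ is zero. Now $\g/(\ssl(V_0)\oplus\g')$ is a sum of 27-dimensional
irreducible $\g'$-modules, and these have no zero weight. We conclude that
$$\z_\g(\cc)=\ssl(V_0)\oplus\h',\qquad \z_\g(\cc)\cap\g_1=\cc.$$

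Let $N$ be the normalizer of $\cc$ in $G_0$. For general $x\in\cc$ we have
$\z_\g(x)=\z_\g(\cc)$. Hence $\g_1=\cc\oplus[\g_0,x]$, and $\cc=\z_\g(x)\cap\g_1$ is
determined by $x$. So $G_0\times^N\cc\to\g_1$ is birational and there is an equivariant
rational map $\g_1\dashrightarrow G_0/N$. Rational points are dense in any twist of
$\g_1$. Therefore every $G_0$-torsor reduces to $N$.

It remains to see that the index of $\Gamma'$ in $N$ is a power of 2. The group $N$
normalizes $\ssl(V_0)$, which is the derived algebra of $\z_\g(\cc)$. So it normalizes
$\SL(V_0)G'$. The quotient of the normalizer of $\SL(V_0)G'$ by this group embeds in
the group of diagram automorphisms of $A_2+E_6$, which has order 4. Hence
$$N\cap \SL(V_0)G'=\SL(V_0)\cdot N_{G_0'}(\cc)$$
has index dividing 4 in $N$. The centralizer of $\cc$ in $G'$ is connected
(\cite[Corollary 3.11]{st75}), so it is the maximal torus with Lie algebra $\h'$. The
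fixed points of $\theta$ in this torus form a group of order
$\det(1-\theta|_{\h'})=27$. So $|N_{G'_0}(\cc)|=27\cdot 648=2^3\cdot 3^7$. On the other
hand $\Gamma'\cap G_0'$ has order $9\cdot|\Delta|=3^7$. Since $\Gamma'$ contains
$\SL(V_0)$, we are done by Lemma \ref{lem:red}(1).
\end{proof}

The involution $\tau$ is not needed for the reduction. We add it so that the cubic
extension $L/F$ of the next section is the generic one instead of a cyclic one. This
is what makes the computation of Section \ref{sec:param} possible.

\section{The field of invariants of $\Gamma$}\label{sec:field}

Let $y_0,y_1,y_2$ be indeterminates and $f(X)=(X-y_0)(X-y_1)(X-y_2)$. We let $F$ be
the field generated over $\C$ by the coefficients of $f$, and set
$$c=y_0y_1y_2,\qquad L=F(y_0),\qquad F'=F\big(\sqrt{\mathrm{disc}\,f}\big).$$
The Galois group of $F'L=\C(y_0,y_1,y_2)$ over $F$ is generated by
$\sigma:y_j\mapsto y_{j+1}$ and by the transposition of $y_1$ and $y_2$, which we also
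call $\tau$. Let $b\in H^1(F')$ be a character of the cyclic extension $F'L/F'$. For a
regular extension $K$ of $F$ we write $K'=KF'$. The restriction map
$H^n(K)\to H^n(K')$ is injective, and $\tau$ acts on $H^n(K')$.

Let $F_1$ be the function field of the 3-dimensional $F$-vector space $F(c^{1/3})$.
Let $x\in F_1(c^{1/3})$ be its generic point and let $a\in F_1$ be the norm of $x$.
By (F4),
\begin{equation}\label{eq:ac}
(a,c)=0 \text{ in } H^2(F_1).
\end{equation}

\begin{proposition}\label{prop:field}
Let $t$ be an indeterminate. There is an $s\in F_1'$ with $s\tau(s)=1$ and
\begin{equation}\label{eq:as}
(a,s)=\pm(a,y_0/y_2) \text{ in } H^2(F_1'L)
\end{equation}
such that $B\Gamma$ is the class of $F_1(t)(\cG)$. Here $\cG$ is the Weil restriction
from $F_1'(t)$ to $F_1(t)$ of the variety of right ideals of reduced dimension $3$ in
the algebra of degree $9$ with Brauer class $(a,s)+(t)\cup b$.
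\end{proposition}

The proof takes up the rest of the section. Signs will play no role, because $s$ and
$t$ can be replaced by their inverses.

{\bf The component group.} Set $\Phi=\Gamma/\SL(V_0)$ and $\Phi'=\Gamma'/\SL(V_0)$.
Then $\Phi'$ is the group of all $g_1\otimes g_2\otimes g_3$ such that
$(g_1,g_2,g_3)$ represents an element of $\Delta$ and $\det(g_1g_2g_3)=1$. We let
$\tau$ act on $\cc$ by exchanging the last two tensor factors, so that
$\tau p_k=p_{-k}$. By \eqref{eq:action} we have $\Phi=A\rtimes\Psi$. Here $A$ is
generated by $D\otimes D\otimes D$ and $S\otimes S\otimes S$ and acts trivially on
$\cc$. The group $\Psi$ is generated by $\omega$, $\tau$ and the three elements in
\eqref{eq:action}. It acts faithfully on $\cc$ as the group of all monomial matrices
whose nonzero entries lie in $\mu_3$. Let $q_0,q_1,q_2$ be the coordinates on $\cc$ and
identify $y_k$ with $q_k^3$. Then $\C(\cc)^\Phi=F$ and $\C(\cc)^{\Phi'}=F'$. The quotient
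$\Phi\to\langle u\rangle$ corresponds to the extension $F(c^{1/3})$, where
$c^{1/3}=q_0q_1q_2$.

The projection to $\PGL(V_1)$ maps $\Phi$ onto $A\rtimes\langle u\rangle$, which is a
Heisenberg group of order 27 with centre $\langle D\rangle$. Let $W_1=\C^3$ be a
faithful module of the latter group, with coordinates $r_0,r_1,r_2$ chosen in such a
way that $u$ permutes them cyclically and $A$ acts as the group of diagonal matrices in
$\mu_3^3$ of determinant 1. Then $\Phi$ acts faithfully on $\cc\oplus W_1$. The field
$\C(W_1)^A$ is generated by
$$t=r_0r_1r_2,\qquad \delta_j=r_j^3/t,\qquad\text{where }\delta_0\delta_1\delta_2=1.$$
We adjoin one more indeterminate $x_0$ and define $x_1,x_2$ by $\delta_j=x_j/x_{j+1}$.
We let $\Phi$ permute the $x_j$ as it permutes the $\delta_j$. Then the fixed field of
$\Phi$ in $\C(\cc\oplus W_1)(x_0)$ is $F_1(t)$, with $x=x_0$ and $a=x_0x_1x_2$. By
Hilbert's Theorem 90 it is a rational extension of $\C(\cc\oplus W_1)^\Phi$. We write
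$P$ for the resulting $\Phi$-torsor over $F_1(t)$.

{\bf The identity component.} Set $M=V_2\otimes V_3^*$ and
$$W_2=(V_0\otimes M)\oplus(V_0^*\otimes M^*)=\Hom(V_0^*,M)\oplus\Hom(M,V_0^*).$$
This is a module of $H\rtimes\langle\tau\rangle$, with $\tau$ exchanging the summands,
and $\Gamma$ acts generically freely on $\cc\oplus W_1\oplus W_2$. A general pair
$(\varphi,\psi)\in W_2$ determines the 3-dimensional subspaces
$I=\mathrm{im}\,\varphi\subset M$ and $I'=(\ker\psi)^\perp\subset M^*$. Its
$\SL(V_0)$-orbit is determined by
$$h=\varphi\psi\in I\otimes I',\qquad
v={\textstyle\bigwedge^3}\varphi\in{\textstyle\bigwedge^3}I,\qquad
v'={\textstyle\bigwedge^3}\psi\in{\textstyle\bigwedge^3}I',$$
and these are subject only to $\det h=v\otimes v'$. This equation has only terms of
degrees 3 and 2, so a general line through the origin contains exactly one nonzero
solution. Hence $W_2/\SL(V_0)$ is $\Phi$-equivariantly birational to the
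projectivization of the equivariant vector bundle
$(I\otimes I')\oplus\bigwedge^3I\oplus\bigwedge^3I'$ on $\Gr(3,M)\times\Gr(3,M^*)$. It
follows that $B\Gamma$ is the class of $F_1(t)(\cG)$, where
$\cG=(\Gr(3,M)\times\Gr(3,M^*))^P$. As $\tau$ exchanges the two factors, $\cG$ is the
Weil restriction of a twist of $\Gr(3,M)$ over $F_1'(t)$. It remains to compute the
Brauer class $\beta\in H^2(F_1'(t))$ of the corresponding algebra of degree 9.

{\bf The Brauer class as a cup product.} Over $F_1'(t)$ the torsor $P$ gives a
homomorphism from the absolute Galois group to
$\Delta=(A\times A)\rtimes\langle u\rangle$. Its first two components are 1-cocycles
$\xi$, $\eta$ with values in $A$, where the Galois group acts on $A$ through
$\langle u\rangle$. The cocycle $\eta$ is defined over $F'$.

We identify $M$ with $\End(\C^3)$. For $v\in A$ let $X_v$ be the unique lift of $v$ to
$\langle D,S\rangle\subset\SL_3$ that is inverted by conjugation with
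$e_j\mapsto e_{-j}$. The $X_v$ form a basis of $M$. They satisfy
$RX_vR^{-1}=X_{u(v)}$ and $X_vX_{v'}=\omega^{\langle v,v'\rangle}X_{v+v'}$ for a
nondegenerate alternating form on $A$. Up to scalars $\Delta$ acts on this basis as
follows. The element $u$ acts by $X_v\mapsto X_{u(v)}$. An element $v'$ of the second
copy of $A$ acts by $X_v\mapsto X_{v'}X_vX_{v'}=X_{v+2v'}$. An element $v'$ of the first
copy acts by $X_v\mapsto X_{v'}X_vX_{v'}^{-1}=\omega^{2\langle v',v\rangle}X_v$. These
operators satisfy all relations of $\Delta$, except that the two copies of $A$ commute
only up to the scalar given by the form. Therefore
$$\beta=\pm\,\xi\cup\eta,$$
where the cup product is taken with respect to $\langle\,,\rangle$.

Let $\iota:\Z/3\Z\to A$ be the inclusion of $\langle D\rangle$ and let
$\pi:A\to\Z/3\Z$ be the quotient by $\langle D\rangle$. Then
$\langle\iota(n),v\rangle=\pm n\pi(v)$. By \eqref{eq:action} we have $\pi(\eta)=\pm b$.
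Over $F'L$ the Galois group acts on $\cc$ by diagonal matrices. The function $q_1/q_2$
is fixed by $\omega$ and by $R\otimes R\otimes R$, and $1\otimes D\otimes D^{-1}$
multiplies it by $\omega^{\pm1}$. So $\eta=\pm\iota(y_2/y_1)$ over $F'L$.

Up to sign, $\xi$ is the class of the fibre over $(\delta_0,t)$ of the isogeny
$r\mapsto(r^3/\Nm(r),\Nm(r))$. This isogeny maps the multiplicative group of
$F(c^{1/3})$ onto the product of its norm one torus and $\Gm$, and its kernel is $A$.
The connecting map is a homomorphism, and the fibre over $(1,t)$ contains the scalar
$t^{1/3}$. So $\xi=\xi_1\pm\iota(t)$, with $\xi_1$ defined over $F_1$. Furthermore
\begin{equation}\label{eq:root}
\frac{r_0x_1}{r_1}=\frac{r_1x_2}{r_2}=\frac{r_2x_0}{r_0}
\end{equation}
is a cube root of $a$. It is fixed by $\Psi$ and by $D\in A$, but not by $S\in A$. So
$\pi(\xi_1)=\pm(a)$. Setting $\beta_1=\xi_1\cup\eta\in H^2(F_1')$ we get
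\begin{equation}\label{eq:beta}
\pm\beta=\beta_1\pm(t)\cup b,\qquad \beta_1=\pm(a,y_2/y_1)\text{ over }F_1'L.
\end{equation}
The involution $\tau$ fixes $\xi_1$ and changes the sign of $\eta$. So it changes the
signs of $b$ and $\beta_1$.

{\bf The Brauer class as a sum of two symbols.} The class $\beta_1$ is a triple Massey
product, and we decompose it by the argument with Hilbert's Theorem 90 that is used to
prove the vanishing of such products (\cite{em}, \cite{mt}). By \eqref{eq:ac} and (F4)
there is a $z\in F_1'(a^{1/3})$ of norm $c$. As $a$ is not a cube in $F_1'L$, the
extension $F_1'L(a^{1/3})/F_1'$ has Galois group
$\langle\sigma\rangle\times\langle\rho\rangle$, where $\sigma$ fixes $a^{1/3}$ and $\rho$
fixes $F_1'L$. The element $y_0/z$ has norm 1 with respect to
$\langle\sigma\rho\rangle$. So $y_0/z=z_1/\sigma\rho(z_1)$ for some $z_1$. Let
$n\in F_1'L$ be the norm of $z_1$ with respect to $\langle\rho\rangle$. Then
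$$\frac{n}{\sigma(n)}=\frac{y_0^3}{c}=\frac{y_0/y_2}{\sigma(y_0/y_2)}.$$
Hence $s=y_0/(y_2n)$ lies in $F_1'$. Over $F_1'L$ we have $(a,n)=0$ by (F4), and
therefore
$$(a,s)=(a,y_0/y_2)=(a,y_2/y_1),$$
where the second equality follows from the first by applying $\sigma^2$. Applying $\tau$
gives $(a,\tau(s))=-(a,s)$ over $F_1'L$. So these equalities are preserved when $s$ is
replaced by $\tau(s)/s$, and we may assume that $s\tau(s)=1$.

After possibly inverting $s$, the class $\beta_1-(a,s)$ is split by $F_1'L$, by
\eqref{eq:beta}. So it is equal to $(t_1)\cup b$ for some $t_1\in F_1'$. Since $\tau$
changes the signs of $\beta_1$, $(a,s)$ and $b$, we have
$(\tau(t_1))\cup b=(t_1)\cup b$. Hence we may replace $t_1$ by $(t_1\tau(t_1))^{-1}$,
which lies in $F_1$. Taking $t_1t^{\pm1}$ as a new generator of $F_1(t)$ over $F_1$ we
arrive at $\pm\beta=(a,s)+(t)\cup b$. This proves Proposition \ref{prop:field}.

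\section{The rank one elements of an Albert algebra}\label{sec:albert}

We begin with some facts on Albert algebras, for which we refer to
\cite[\S\S 38, 39]{kmrt}. The split Albert algebra $J$ is the space of triples
$m=(m_0,m_1,m_2)$ of $3\times3$ matrices with unit $(1,0,0)$, and with norm, adjoint and
trace form given by
\begin{align*}
\Nm_J(m)&=\det m_0+\det m_1+\det m_2-\tr(m_0m_1m_2),\\
m^\sharp&=(m_0^\sharp-m_1m_2,\ m_2^\sharp-m_0m_1,\ m_1^\sharp-m_2m_0),\\
T_J(m,m')&=\tr(m_0m_0'+m_1m_2'+m_2m_1').
\end{align*}
Here $m_i^\sharp$ is the adjugate matrix. Let $\Omega$ be the cone of rank one elements,
that is, of the $m\neq0$ with $m^\sharp=0$. It is irreducible, and its projectivization
is homogeneous under the group of type $E_6$ that preserves the norm. For invertible
$e\in J$ the operator $U_e(m)=T_J(e,m)e-e^\sharp\times m$ preserves $\Omega$, where
$\times$ is the linearization of $\sharp$.

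The group $\PGL_3$ acts on $J$ by simultaneous conjugation. We also define
\begin{align*}
\vartheta(m)&=(m_0,\omega m_1,\omega^2m_2),\\
\tau(m)&=(m_0^T,m_2^T,m_1^T),\\
\varpi(m)&=(m_1,m_2,m_0).
\end{align*}
All of these, except $\varpi$, are automorphisms of $J$. Both $\vartheta$ and $\varpi$
commute with $\PGL_3$. Conjugation by $\tau$ fixes $S$ and inverts $D$, $\vartheta$ and
$\varpi$. A torsor under $\PGL_3\times\langle\vartheta\rangle$ is given by an algebra $B$
of degree 3 and a Kummer class $(\lambda)$, and the twist of $J$ by it is the first Tits
construction $J(B,\lambda^{\pm1})$. By a theorem of Tits, the norm of this algebra has a
nontrivial zero if and only if $\lambda$ is a reduced norm from $B$.

\subsection{A variety of cocycles}

Set $\Lambda=(A\times\langle\varpi\rangle)\rtimes\langle\tau\rangle\subset\GL(J)$. This is
the fibre product over $\langle\tau\rangle$ of $A\rtimes\langle\tau\rangle$ and of
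$\langle\varpi,\tau\rangle$, which is the symmetric group on the indices $0,1,2$. For the
latter group we take the torsor over $F_1$ given by the roots $y_0,y_1,y_2$. In
$H^1(F_1')$ the class $(a)$ is fixed by $\tau$ and $(s)$ changes sign. So the pair
$(a)$, $\pm(s)$, placed in the components $\langle S\rangle$ and $\langle D\rangle$,
defines a torsor under $A\rtimes\langle\tau\rangle$ that lifts $F_1'/F_1$. We choose the
sign such that the twist $B$ of the matrix algebra over $F_1'$ has class $(a,s)$.
Together the two torsors give a $\Lambda$-torsor $Q$ over $F_1$.

The variety
$$Z=\{m\in \GL_3^3\mid m_0m_1m_2=t\cdot 1\text{ for some }t\in\Gm\}$$
is stable under $\Lambda$, and the function $t$ is invariant. We set $\cZ=Z^Q$.

\begin{proposition}\label{prop:cocycle}
If $F_1(\cZ)$ is $3$-retract rational, then so is $B\Gamma$.
\end{proposition}

\begin{proof}
Let $\cZ_t$ be the generic fibre of $t:\cZ\to\Gm$. It is a variety over $F_1(t)$ that is
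geometrically isomorphic to $\GL_3^2$. Let $C$ be the cyclic algebra
$(F_1'L(t),\sigma,t)$ over $F_1'(t)$. After possibly inverting $t$ in Proposition
\ref{prop:field}, the Brauer class there is $[B]-[C]$.

Let $K$ be a regular extension of $F_1(t)$. Then
$$\cZ_t(K')=\{v\in B\otimes_{F_1'}K'L\mid v\,\sigma(v)\,\sigma^2(v)=t\}.$$
We claim that this set is nonempty if and only if the index of $[B]-[C]$ over $K'$
divides 3. Consider $B\otimes K'L$ as a right $B_{K'}$-module. Its endomorphism algebra
is $M_3(B_{K'})$. Given $v$, the field $K'L$ and the endomorphism
$v'\mapsto v\sigma(v')$ generate a copy of $C_{K'}$ in $M_3(B_{K'})$. Its centralizer has
degree 3 and class $[B]-[C]$. Conversely, if the index divides 3 then $C_{K'}$ embeds in
$M_3(B_{K'})$. By the Skolem--Noether theorem we may assume that $K'L$ acts in the
standard way. The generator of $C$ then acts as a $\sigma$-semilinear endomorphism
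$v'\mapsto v\sigma(v')$ with cube $t$. This proves the claim.

First take $K=F_1(t)(\cZ_t)=F_1(\cZ)$. By the claim and (F1), $\cG$ is rational over $K$.
Next take $K=F_1(t)(\cG)$. By the claim $\cZ_t$ has a point over the quadratic extension
$K'$. It is then unirational over $K'$, because it is homogeneous under the group of
units of $B\otimes K'L$, acting by $v\mapsto gv\sigma(g)^{-1}$. So
$F_1(t)(\cG\times\cZ_t)$ is a rational extension of $F_1(\cZ)$ and a 3-split extension
of $F_1(t)(\cG)$.
\end{proof}

\subsection{A second fibration}

Now we fibre $Z$ in a different way. Let $T\subset\Gm^3$ be the torus of triples with
product 1, and consider the map
\begin{equation}\label{eq:det}
Z\to T,\qquad m\mapsto(\det m_0/t,\ \det m_1/t,\ \det m_2/t).
\end{equation}
It is $\Lambda$-equivariant, where $\Lambda$ permutes the coordinates of $T$. The twist
$T^Q$ is the norm one torus $T_L$ of $L/F$, with scalars extended to $F_1$. We set
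$F_2=F_1(T_L)$, write $d\in F_2L$ for the generic point of $T_L$, and define
$$\nu=\cores_{F_2L/F_2}(y_0,d)\in H^2(F_2).$$

\begin{proposition}\label{prop:cone}
We have $F_1(\cZ)\cong F_2(\cC)$, where $\cC$ is the cone of rank one elements of an
Albert algebra over $F_2$. For a regular extension $K$ of $F_2$ the variety $\cC$ has a
$K$-point if and only if $(a)\cup\nu=0$ in $H^3(K)$, and in that case it is rational over
$K$.
\end{proposition}

\begin{proof}
The fibre of \eqref{eq:det} over 1 is defined by $m_i^\sharp=m_{i+1}m_{i+2}$ for all $i$.
So it is the dense open subset $\Omega^\circ=\Omega\cap\GL_3^3$ of $\Omega$. An element
$\ell\in T$ acts on $Z$ by $m_i\mapsto\ell_im_i$, and this multiplies the image under
\eqref{eq:det} by $\ell^3$. Hence $Z=T\times^{T[3]}\Omega^\circ$, where $T[3]$ is
generated by the scalar $\omega$ and by $\vartheta$. View $d$ as an equivariant map
$(d_0,d_1,d_2):Q\to T$ defined over $F_2$, and let $\widetilde Q$ be the cover of $Q$
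given by $\ell_j^3=d_j$, $\ell_0\ell_1\ell_2=1$. It is a torsor under
$\widetilde\Lambda=T[3]\rtimes\Lambda$, and the generic fibre of $\cZ\to T^Q$ is the
twist of $\Omega^\circ$ by $\widetilde Q$.

We can also write
$$\widetilde\Lambda=\langle\omega,\varpi\rangle\rtimes\Lambda_1,\qquad
\Lambda_1=(A\times\langle\vartheta\rangle)\rtimes\langle\tau\rangle\subset\mathrm{Aut}(J).$$
Let $Q_1$ be the $\Lambda_1$-torsor $\widetilde Q/\langle\omega,\varpi\rangle$. We show
that $\widetilde Q$ and $Q_1$ give isomorphic twists of $\Omega$. Let $E\subset J$ be the
subalgebra generated by $\varepsilon=(0,1,0)$. We have
$\varepsilon^2=\varepsilon^\sharp=(0,0,1)$ and $\varepsilon^3=1$, so $E\cong\C^3$. The map
$e\mapsto U_e$ is a homomorphism on $E^\times$. It sends $\omega^2$ to the scalar
$\omega$, and
$$U_\varepsilon(m)=\tr(m_2)\,\varepsilon-(-m_1,\ \tr(m_2)-m_2,\ -m_0)=\varpi(m).$$
The group $\Lambda_1$ stabilizes $E$. So the action of $\widetilde\Lambda$ on $\Omega$
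extends to the larger group $E^\times\rtimes\Lambda_1$. The twist of $E^\times$ by $Q_1$
is the group of units of a cubic \'etale algebra, which has trivial $H^1$. Hence
$\widetilde Q$ and $Q_1$ induce isomorphic torsors under $E^\times\rtimes\Lambda_1$
(\cite[I.5.5]{serre}). We conclude that $F_1(\cZ)\cong F_2(\cC)$, where
$\cC=\Omega^{Q_1}$ is the cone of rank one elements of the Albert algebra $J_1=J^{Q_1}$.

Next we identify $J_1$ over $F_2'$. By Hilbert's Theorem 90 we have $d=w/\sigma(w)$ with
$w\in F_2'L$. Set $w_j=\sigma^j(w)$ and $\lambda=w_0w_1w_2$. As in \eqref{eq:root},
$$\frac{\ell_0w_1}{\ell_1}=\frac{\ell_1w_2}{\ell_2}=\frac{\ell_2w_0}{\ell_0}$$
is a cube root of $\lambda$. It is fixed by $A$, $\omega$ and $\varpi$, but not by
$\vartheta$. So the $\vartheta$-component of $Q_1$ over $F_2'$ is $\pm(\lambda)$, and
$J_1\cong J(B,\lambda^{\pm1})$ over $F_2'$. Let $\cores$ denote the corestriction from
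$F_2'L$ to $F_2'$. It is invariant under $\sigma$, so
$\cores(w_0,y_2)=\cores(w_1,y_0)$. From \eqref{eq:as} and the projection formula we get
\begin{equation}\label{eq:juggle}
\begin{aligned}
(\lambda)\cup[B]&=\pm\,(a)\cup\cores(w_0,y_0/y_2)\\
&=\pm\,(a)\cup\cores(w_0/w_1,y_0)=\pm\,(a)\cup\nu
\end{aligned}
\end{equation}
in $H^3(F_2')$.

If $m\neq0$ has norm zero, then $m$ or $m^\sharp$ has rank one. So $\cC$ has a $K$-point
exactly when the norm of $J_1$ has a nontrivial zero over $K$. For a cubic form this is
equivalent to having a nontrivial zero over the quadratic extension $K'$. By the theorem
of Tits, (F5) and \eqref{eq:juggle}, this happens if and only if $(a)\cup\nu$ vanishes
over $K'$, that is, over $K$. The last statement follows from (F1).
\end{proof}

\section{Finding a rational parametrization}\label{sec:param}

Here we prove the following statement, from which our results are then deduced.

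\begin{proposition}\label{prop:rat}
The field $F_2(\cC)$ is stably equivalent to $\C$.
\end{proposition}

{\bf Coordinates.} There is a unique fractional linear transformation that sends the
three roots $y_j$ to the three conjugates $d_j$ of $d$. By uniqueness it is defined over
$F(T_L)$. Since $d$ is generic we can therefore write, in a unique way,
$$d=\mu\,\frac{s_1-y_0}{s_2-y_0}\qquad\text{with }\mu,s_1,s_2\in F(T_L).$$
Set $\phi=f(s_1)$. The condition that $d$ has norm 1 reads $f(s_2)=\mu^3\phi$, and we
also have $f(0)=-c$. A monic cubic is determined by its values at three distinct points,
and these values are arbitrary. Hence
$$F(T_L)=k(c),\qquad\text{where } k=\C(s_1,s_2,\mu,\phi),$$
and the five generators are algebraically independent. This is the point where we use
that nothing is imposed on the discriminant of $f$.

{\bf The class $\nu$.} We compute the corestriction with the Steinberg relation, in the
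manner of Rosset and Tate (\cite{rt}). From $(y_0/s_i,1-y_0/s_i)=0$ and $(s_i,s_i)=0$ we
get $(y_0,s_i-y_0)=(y_0,s_i)+(s_i,s_i-y_0)$. The corestriction of this class is
$(c,s_i)+(s_i,f(s_i))$. As $f(s_1)$ and $f(s_2)$ differ by a cube, we find
$$\nu=(c,\mu s_1/s_2)+(s_1/s_2,\phi).$$
Let $B_0$ be the symbol algebra over $k$ with class $(s_1/s_2,\phi)$. Using
\eqref{eq:ac} we obtain
$$(a)\cup\nu=(a)\cup[B_0].$$

{\bf The norm equation.} Let $\cN$ be the variety over $F_2$ of the elements $z\in B_0$
with $\Nrd(z)=a$. By (F5) it has a point over an extension $K$ of $F_2$ if and only if
$(a)\cup[B_0]=0$ in $H^3(K)$. In that case it is isomorphic to $\SL_1(B_0)_K$, which is
rational by (F2). So by Proposition \ref{prop:cone} and (F3), the fields $F_2(\cC)$ and
$F_2(\cN)$ are stably equivalent.

Now $F_2(\cN)$ is the function field of the $k$-variety of triples $(c,x,z)$ with
$x\in k(c^{1/3})$, $z\in B_0$ and $\Nm(x)=\Nrd(z)$. Let $k_1=k(z)$ be the function field
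of the vector space $B_0$. It is rational over $\C$ and contains $a=\Nrd(z)$. Over
$k_1(c)$ consider the two varieties
$$Y_1=\{x\in k_1(c)(c^{1/3})\mid\Nm(x)=a\},\qquad
Y_2=\{x'\in k_1(c)(a^{1/3})\mid\Nm(x')=c\}.$$
Then $F_2(\cN)=k_1(c)(Y_1)$. By (F4), each of $Y_1$, $Y_2$ has a point over an extension
exactly when $(a,c)$ vanishes there. It is then a torus of dimension 2, and so is
rational. By (F3), $k_1(c)(Y_1)$ is stably equivalent to $k_1(c)(Y_2)$. The equation of
$Y_2$ just expresses $c$ in terms of $x'$. So $k_1(c)(Y_2)$ is the function field of the
$k_1$-vector space $k_1(a^{1/3})$, which is rational over $\C$. This proves Proposition
\ref{prop:rat}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The primes $p\geq5$ were treated in Section \ref{sec:large}. By Propositions
\ref{prop:cone} and \ref{prop:rat} the field $F_1(\cZ)$ is stably equivalent to $\C$. So
$B\Gamma$ is 3-retract rational by Proposition \ref{prop:cocycle}. The same then holds
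for $BG$, by Proposition \ref{prop:red} and Lemma \ref{lem:red}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nr}]
This is the usual transfer argument (cf.\ \cite[\S 7]{merk20}). We may assume that $n$ is
a power of an odd prime $p$. Set $K=\C(W)^G$ and let $K(X)$ be a $p$-split extension of
$K$ that is rational over $\C$. An unramified class of positive degree over $K$ stays
unramified over $K(X)$, and so vanishes there. Then it vanishes on a dense open subset of
$X$, and hence at a closed point of degree prime to $p$. By corestriction it is zero.
\end{proof}

\end{document}
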